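\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\rd}{{\rm rd}}
\newcommand{\wdeg}{{\rm wd}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Local pigeonhole principles for functors]{Local pigeonhole principles for functors:\\ a converse and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Solecki proved that the local pigeonhole principle (FP) for functors implies the global principle (P), and deduced upper bounds on Ramsey degrees. For categories with finite sets of morphisms, we show that
\begin{enumerate}
\item[---] a strictly weaker local principle (WP) already implies (P),

\item[---] at objects of finite Ramsey degree, (WP) is equivalent to (P) and gives the exact Ramsey degrees, and

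\item[---] in infinite degree, there is a frank functor with (P) that cannot be reached from (FP), or from (WP), by compositions, products, and modeling.
\end{enumerate}
We also characterize (P) in all degrees by a condition on pairs of morphisms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An {\bf $r$-coloring}, where $r\geq 1$, is a function that takes at most $r$ values. Let $a,b$ be objects of a category $C$. The {\bf Ramsey degree} $\rd(a,b)$ is the least $k$ with the following property: for every $r$, there is an object $c$ such that every $r$-coloring of $\hom(a,c)$ takes at most $k$ values on $g\cdot\hom(a,b)$ for some $g\in\hom(b,c)$. It is $\infty$ if there is no such $k$. One puts
\[
\rd(a)=\sup_b\, \rd(a,b).
\]

In \cite{Sol}, continuing \cite{Sol13}, Solecki organized finite Ramsey theory around a property of functors. A functor $\delta$ defined on $C$ {\bf fulfills (P) at} $a,b$ if, for every $r$, there is $c$ such that every $r$-coloring $\chi$ of $\hom(a,c)$ admits $g\in\hom(b,c)$ for which $\chi(g\cdot f)$, with $f\in\hom(a,b)$, depends only on $\delta f$. In that case
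\begin{equation}\label{E:bound}
\rd(a,b)\leq \big|\delta\big(\hom(a,b)\big)\big|.
\end{equation}
His theory consists of a local-to-global theorem, which derives (P) from a condition (FP) treating one fiber of $\delta$ at a time, and of three theorems that propagate (P) through composition, products, and modeling. It covers many classical Ramsey theorems and was applied by Junge \cite{Jun} to Ramsey degrees of trees. It is natural to ask whether a local principle is also necessary for (P), and whether the bounds obtained from it can be made exact. We answer both questions for categories with finite sets of morphisms.

We introduce a local principle (WP), in which one set is made monochromatic at each step and the remaining work has to drop in ordinal rank. It follows from (FP) and implies (P) (Theorem~\ref{T:sound}). It is strictly weaker than (FP): the functor behind the Hales--Jewett theorem fails (FP), but fulfills (WP) by Dirichlet's principle alone. If $\rd(a)<\infty$, then (WP) is equivalent to (P) at $a,b$, and both are equivalent to being modeled by a functor with (FP) (Theorem~\ref{T:conv}). As a consequence, the bound on $\rd(a)$ given by (WP) is an equality for every object $a$ (Corollary~\ref{C:exact}). By contrast, \eqref{E:bound} can give only the trivial estimate even when $\rd(a)$ is finite.

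One would like to remove the assumption $\rd(a)<\infty$ from the equivalence. This is impossible. Condition (P) does not imply (WP), even in a Fra\"iss\'e class (Proposition~\ref{P:fra}). Moreover, there is a frank functor with (P) that cannot be obtained by any combination of (WP) with the theorems of \cite{Sol} listed above (Theorem~\ref{T:inc}). What does hold in all degrees is a criterion of another kind, which involves two morphisms at a time and no colorings (Theorem~\ref{T:pair}). It identifies the best possible functor in \eqref{E:bound} among those with (P) at $a,b$ for all $b$.

The closest earlier result to Theorem~\ref{T:conv} is Zucker's theorem \cite{Zuc} that a Fra\"iss\'e class with finite Ramsey degrees has a precompact Ramsey expansion; see also \cite{NVT}, and \cite{Mas}, \cite{MZ}, \cite{Had} for expansions of categories. The version in \cite[Theorem~5.1]{MZ} concerns directed categories of finite objects in which all morphisms are mono and all degrees are finite. Our labelings are a one-object analogue of these expansions. They require finiteness of a single degree, and no directedness, amalgamation, countability, or cancellation. The criterion of Theorem~\ref{T:pair} uses a finite form of the syndetic sets of \cite{Zuc}. The counterexamples use the deletion method of Erd\H{o}s and Hajnal \cite{EH}, and the folding of trees in Section~\ref{Su:cac} is in the spirit of the restricted dualities of \cite{NO}.

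We use the following conventions. We put $[n]=\{1,\dots,n\}$. For a function $\chi$ on $\hom(a,c)$ and $g\in\hom(b,c)$, we define $\chi^g$ on $\hom(a,b)$ by $\chi^g(f)=\chi(g\cdot f)$. A function {\bf respects} an equivalence relation if it is constant on each class. Its {\bf kernel} is the relation of having the same value. A condition holds {\bf at} $a$ if it holds at $a,b$ for all $b$, and it holds without qualification if it holds at all $a$. From Section~\ref{S:conv} on, {\bf all sets $\hom(a,b)$ are finite}, which is one of the unifying assumptions of \cite{Sol}.

\section{Condition (WP)}

\subsection{Condition (FP) and the propagation theorems}

We recall the notions of \cite{Sol} that we need. A functor $\delta$ {\bf fulfills (FP) at} $a,b$ if, for every $r$ and every finite non-empty $s\subseteq\delta(\hom(a,b))$, there are $c$, $f'\in s$, and $g'\in\delta(\hom(b,c))$ such that every $r$-coloring $\chi$ of $\hom(a,c)$ admits $g\in\hom(b,c)$ with
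\begin{enumerate}
\item[---] $\chi^g$ constant on $\{f\in\hom(a,b)\mid \delta f=f'\}$, and
\item[---] $(\delta g)\cdot e=g'\cdot e$ for all $e\in s$.
\end{enumerate}
A functor $\gamma\colon C\to D$ is {\bf frank} if, for all objects $b$ of $C$ and $d$ of $D$, there is $c$ with $\gamma c=d$ and $\gamma(\hom(b,c))=\hom(\gamma b,d)$. For example, the quotient functor by a congruence is frank. The functor $\delta$ at $a,b$ is {\bf modeled by} $\gamma$ at $d_1,d_2$ if, for every object $d_3$ in the domain of $\gamma$, there are an object $c$ and functions
\[
\begin{split}
\phi&\colon\hom(a,b)\times\hom(d_2,d_3)\to\hom(d_1,d_2),\\
\psi&\colon\hom(d_2,d_3)\to\hom(b,c),\qquad \zeta\colon\hom(d_1,d_3)\to\hom(a,c)
\end{split}
\]
such that $\zeta(g\cdot\phi(f,g))=\psi(g)\cdot f$, and $\gamma\phi(f,g)$ depends only on $\delta f$ and $g$. The objects of the {\bf product} $\bigotimes_I C_i$ are tuples $(a_i)_{i\in K}$ with $K\subseteq I$ finite. Morphisms exist only between tuples with the same $K$ and are defined coordinatewise, as is the functor $\otimes_I\delta_i$.

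The following theorems are proved in \cite[Sections 3 and 4]{Sol}.
\begin{enumerate}
\item[(S1)] If $\delta$ fulfills (FP) at $a$ and $\delta(\hom(a,b))$ is finite, then $\delta$ fulfills (P) at $a,b$.
\item[(S2)] If $\gamma$ is frank and fulfills (P) at $a$, and $\delta$ fulfills (P) at $\gamma a,\gamma b$, then $\delta\circ\gamma$ fulfills (P) at $a,b$.
\item[(S3)] If the $\delta_i$ are frank, the sets of morphisms are finite, and $\delta_i$ fulfills (P) at $a_i$ for $i\in K$, then $\otimes_I\delta_i$ fulfills (P) at $(a_i)_{i\in K}$.
\item[(S4)] If $\delta$ at $a,b$ is modeled by $\gamma$ at $d_1,d_2$, and $\gamma$ fulfills (P) at $d_1,d_2$, then $\delta$ fulfills (P) at $a,b$.
\end{enumerate}

\subsection{Formulation of condition (WP)}

Fix an object $a$. A {\bf pattern} (over $a$) is a pair $(b,E)$, where $E$ is an equivalence relation on $\hom(a,b)$. It is {\bf discrete} if $E$ is equality. An object $c$ is an {\bf $r$-witness} for $(b,E)$ if every $r$-coloring $\chi$ of $\hom(a,c)$ admits $g\in\hom(b,c)$ such that $\chi^g$ respects $E$. A pattern is {\bf Ramsey} if it has an $r$-witness for every $r$. We write $E_\delta$ for the kernel of $\delta$ on any of the sets $\hom(a,b)$. Thus (P) at $a,b$ says that $(b,E_\delta)$ is Ramsey.

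\begin{definition}\label{D:red}
A pattern $(b,E)$ {\bf $r$-reduces} to $(c,F)$ if, for every $r$-coloring $\chi$ of $\hom(a,c)$ that respects $F$, there are $g\in\hom(b,c)$ and $A\subseteq\hom(a,b)$ such that
\begin{enumerate}
\item[---] $\chi^g$ is constant on $A$, and
\item[---] if $f_1\mathrel{E}f_2$, then $f_1,f_2\in A$ or $(g\cdot f_1)\mathrel{F}(g\cdot f_2)$.
\end{enumerate}
\end{definition}

It suffices to check the second point on a set of pairs generating $E$. Indeed, one can enlarge $A$ to a color class of $\chi^g$, and then the conclusion of that point defines an equivalence relation.

\begin{definition}
A pattern has {\bf rank} at most $\alpha$, for an ordinal $\alpha$, if it is discrete or if, for every $r$, it $r$-reduces to a pattern of rank less than $\alpha$. It is {\bf accessible} if it has a rank. A functor $\delta$ {\bf fulfills (WP) at} $a,b$ if $(b,E_\delta)$ is accessible.
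\end{definition}

So, as in (FP), only one set is made monochromatic in each step. However, this set need not be a fiber, and the other fibers may move and multiply as long as the rank drops. Note that shrinking $E$ does not increase the rank. Note also that a pattern that $r$-reduces to an accessible pattern for every $r$ is itself accessible.

\subsection{Condition (WP) implies (P)}

Points (i) and (ii) below together contain (S1). Point (iii) shows that (WP) also absorbs the compositions used in \cite{Sol} to bound Ramsey degrees.

\begin{theorem}\label{T:sound}
\begin{enumerate}
\item[(i)] Every accessible pattern is Ramsey. In particular, {\rm (WP)} at $a,b$ implies {\rm (P)} at $a,b$.
\item[(ii)] If $\delta$ fulfills {\rm (FP)} at $a$ and $\delta(\hom(a,b))$ is finite, then $\delta$ fulfills {\rm (WP)} at $a,b$.
\item[(iii)] If $\gamma$ is frank and fulfills {\rm (WP)} at $a$, and $\delta$ fulfills {\rm (WP)} at $\gamma a,\gamma b$, then $\delta\circ\gamma$ fulfills {\rm (WP)} at $a,b$.
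\end{enumerate}
\end{theorem}

\begin{proof} (i) We use induction on the rank. Discrete patterns are Ramsey. Suppose that $(b,E)$ $r$-reduces to $(c,F)$ and that $d$ is an $r$-witness for $(c,F)$. Given an $r$-coloring $\chi$ of $\hom(a,d)$, choose $u\in\hom(c,d)$ such that $\chi^u$ respects $F$. Apply Definition~\ref{D:red} to $\chi^u$ to get $g$. Then $\chi^{u\cdot g}$ respects $E$.

(ii) For finite $s\subseteq\delta(\hom(a,b))$, let the classes of $E_s$ be the fibers of $\delta$ over the elements of $s$ and the remaining singletons. If $s\neq\emptyset$ and $c,f',g'$ are given by (FP), then $(b,E_s)$ $r$-reduces to $(c,E_t)$, where $t=g'\cdot(s\setminus\{f'\})$ and $A$ is the fiber over $f'$. By induction on $|s|$, for all $b$ simultaneously, $(b,E_s)$ has rank at most $|s|$. Take $s=\delta(\hom(a,b))$.

(iii) We show, by induction on the rank of an accessible pattern $(d,E)$ over $\gamma a$, that $(b,\gamma^{-1}E)$ is accessible whenever $\gamma b=d$. For discrete $E$, this is the assumption on $\gamma$. Let $(d,E)$ $r$-reduce to $(d',F)$ of smaller rank. Choose $c$ with $\gamma c=d'$ and $\gamma(\hom(b,c))=\hom(d,d')$. An $r$-coloring of $\hom(a,c)$ that respects $\gamma^{-1}F$ has the form $\chi'\circ\gamma$ for an $r$-coloring $\chi'$ that respects $F$. Let $g'$ and $A'$ be given for $\chi'$. Any $g$ with $\gamma g=g'$, together with $A=\gamma^{-1}(A')$, shows that $(b,\gamma^{-1}E)$ $r$-reduces to $(c,\gamma^{-1}F)$.
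\end{proof}

\subsection{Example---the Hales--Jewett functor}

Fix $k\geq3$. Consider the category whose objects are $a$ and the positive integers. We put $\hom(a,n)=[k]^n$, and the only morphism into $a$ is the identity. The set $\hom(n,m)$ consists of the words of length $m$ over $[k]\cup\{x_1,\dots,x_n\}$ in which every variable occurs. Composition is substitution. Let $\delta$ be the quotient functor that identifies two elements of $[k]^n$ if they become equal when $k$ is replaced by $k-1$. These are the identifications made, up to notation, by the functor from which \cite{Sol} derives the Hales--Jewett theorem.

\begin{proposition}
The functor $\delta$ fulfills {\rm (WP)} at $a$, but it fails {\rm (FP)} at $a,2$.
\end{proposition}

\begin{proof} Let $s=\{\delta(k,1),\delta(1,k)\}$. The second point of (FP) forces $x_1$ and $x_2$ to occupy the same positions in $g$ as in $g'$. Color a word by its letter at a position of $x_1$ if $f'=\delta(k,1)$, and at a position of $x_2$ otherwise. Then the first point of (FP) fails.

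To check (WP), we follow the idea of Shelah's proof \cite{She}. Split $[n]$ into consecutive intervals of positive lengths $n_1,\dots,n_l$. An {\bf $i$-line} consists of $n_i+1$ words that agree off the $i$-th interval and are equal on it to $(k-1)^jk^{n_i-j}$, for $0\leq j\leq n_i$. Their common part is the {\bf context} of the line. We claim that the pattern generated by any set $\mathcal L$ of lines is accessible. The case where all $n_i=1$ and $\mathcal L$ contains all lines is (WP) at $a,l$.

Let $m_i$ be the number of $i$-lines in $\mathcal L$. We use lexicographic induction on $(m_l,\dots,m_1)$. If $\mathcal L=\emptyset$, the pattern is discrete. Otherwise, take the largest $i$ with $m_i>0$ and an $i$-line $A\in\mathcal L$. Given $r$, replace $n_i$ by $rn_i$. Let $\mathcal L'$ consist of all $i'$-lines with $i'<i$ and of the $i$-lines whose contexts are those of the $i$-lines in $\mathcal L\setminus\{A\}$. The induction hypothesis applies to $\mathcal L'$.

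For $0\leq j_0<\dots<j_{n_i}\leq rn_i$, let $g$ keep the variables off the $i$-th interval and replace the variables $y_1,\dots,y_{n_i}$ of that interval by
\[
(k-1)^{j_0}\,y_1^{j_1-j_0}\cdots y_{n_i}^{j_{n_i}-j_{n_i-1}}\,k^{rn_i-j_{n_i}}.
\]
Every such $g$ maps each line of $\mathcal L\setminus\{A\}$ into a line of $\mathcal L'$. The images of $A$ are all the $(n_i+1)$-element subsets of a line with $rn_i+1$ elements, so one of them is monochromatic. This is the required reduction.
\end{proof}

\section{Reversing the implication}\label{S:conv}

\subsection{Labelings}

We first express Ramsey degrees through patterns.

\begin{lemma}\label{L:deg}
The degree $\rd(a,b)$ is the least number of classes of a Ramsey pattern $(b,E)$.
\end{lemma}

\begin{proof} A Ramsey pattern has at least $\rd(a,b)$ classes. Suppose that no pattern on $b$ with at most $\rd(a,b)$ classes is Ramsey. For each of these finitely many relations $E$, fix $r_E$ such that $(b,E)$ has no $r_E$-witness. Take $c$ from the definition of $\rd(a,b)$ for $\prod_E r_E$ colors. Let $\chi_E$ show that $c$ is not an $r_E$-witness for $(b,E)$, and put $\chi=(\chi_E)_E$. For some $g$, the kernel $E$ of $\chi^g$ has at most $\rd(a,b)$ classes. Then $\chi_E^g$ respects $E$, a contradiction.
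\end{proof}

Assume that $k=\rd(a)$ is finite. A {\bf labeling} of $b$ is a function $\lambda\colon\hom(a,b)\to[k]$ whose kernel is maximal, under inclusion, among the Ramsey patterns on $b$. By Lemma~\ref{L:deg}, every object has a labeling. The next lemma says that the witnesses can be chosen to preserve labels.

\begin{lemma}\label{L:lab}
\begin{enumerate}
\item[(i)] Every Ramsey pattern is included in the kernel of a labeling.
\item[(ii)] For every labeling $\lambda$ of $b$ and every $r$, there are $c$ and a labeling $\mu$ of $c$ such that every $r$-coloring $\chi$ of $\hom(a,c)$ admits $g\in\hom(b,c)$ with $\mu^g=\lambda$ and with $\chi^g$ respecting the kernel of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $(b,E)$ be a maximal Ramsey pattern. Let $c$ be a witness for it with $kr^{k!}$ colors, and let $\mu$ be a labeling of $c$. Take any $r$-colorings $\chi_\sigma$ of $\hom(a,c)$, indexed by the permutations $\sigma$ of $[k]$. There is $g\in\hom(b,c)$ such that $\mu^g$ and all the $\chi_\sigma^g$ respect $E$. The kernel of $\mu^g$ is Ramsey, since every witness for the kernel of $\mu$ is a witness for it. By maximality, it equals $E$. So $E$ has at most $k$ classes, which gives (i).

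If $E$ is the kernel of $\lambda$, then $\lambda=\sigma\circ\mu^g$ for some $\sigma$. It follows that one of the labelings $\sigma\circ\mu$ satisfies (ii). Otherwise we could have chosen each $\chi_\sigma$ to be a counterexample for $\sigma\circ\mu$.
\end{proof}

\subsection{Condition (P) implies (WP) in finite degree}

The following theorem is a converse to Theorem~\ref{T:sound}(i), and also to (S1) combined with (S4).

\begin{theorem}\label{T:conv}
Let $\rd(a)<\infty$. Then every Ramsey pattern over $a$ has rank at most $\rd(a)$. Moreover, for every functor $\delta$ and every object $b$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\delta$ fulfills {\rm (P)} at $a,b$;
\item[(ii)] $\delta$ fulfills {\rm (WP)} at $a,b$;
\item[(iii)] $\delta$ at $a,b$ is modeled by a functor $\gamma$ at $d_1,d_2$, where $\gamma$ fulfills {\rm (FP)} at $d_1$.
\end{enumerate}
\end{theorem}

\begin{proof} Put $k=\rd(a)$. For a labeling $\lambda$ of $b$ and $s\subseteq[k]$, let the classes of $E_{\lambda,s}$ be the non-empty sets $\lambda^{-1}(i)$ with $i\in s$ and the remaining singletons. Let $i\in s$, and let $c,\mu$ be as in Lemma~\ref{L:lab}(ii). Then $(b,E_{\lambda,s})$ $r$-reduces to $(c,E_{\mu,s\setminus\{i\}})$, with $A=\lambda^{-1}(i)$. Hence its rank is at most $|s|$. By Lemma~\ref{L:lab}(i), every Ramsey pattern has rank at most $k$. Together with Theorem~\ref{T:sound}(i), this shows that (i) and (ii) are equivalent.

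Point (iii) implies (i) by (S1) and (S4). Assume (i). Let $D$ have as objects a new object $d_1$ and all pairs $(c,\mu)$, where $\mu$ is a labeling of $c$. The only morphism into $d_1$ is the identity, and
\[
\begin{split}
\hom\big(d_1,(c,\mu)\big)&=\hom(a,c),\\
\hom\big((c,\mu),(c',\mu')\big)&=\{g\in\hom(c,c')\mid(\mu')^g=\mu\}.
\end{split}
\]
Composition is taken from $C$. Consider the category with objects $0,1$, whose only non-identity morphisms form the set $\hom(0,1)=[k]$. Let $\gamma$ send $d_1$ to $0$, all other objects to $1$, and $f\in\hom(d_1,(c,\mu))$ to $\mu(f)$. The remaining morphisms go to identities. This is a functor. It fulfills (FP) at $d_1,d_1$ trivially. At $d_1$ and any other object, it fulfills (FP) by Lemma~\ref{L:lab}(ii), with $f'\in s$ arbitrary and $g'={\rm id}_1$.

Let $d_2=(b,\lambda)$, where the kernel of $\lambda$ includes $E_\delta$. For $d_3=(c,\mu)$, the definition of modeling is satisfied by $c$ with $\phi(f,g)=f$, $\psi(g)=g$, and $\zeta(f)=f$. For $d_3=d_1$, it is satisfied by $c=a$, since $\hom(d_2,d_1)=\emptyset$.
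\end{proof}

When $\rd(a)=1$, the implication from (i) to (ii) is immediate, as one can take $A=\hom(a,b)$. In general, the theorem splits any instance of (P) in finite degree into $\rd(a)$ successive steps, each asking for one monochromatic set.

Let $\wdeg(a,b)$ be the least number of classes of an accessible pattern $(b,E)$. This is the upper bound on $\rd(a,b)$ that the local method provides.

\begin{corollary}\label{C:exact}
For every object $a$,
\[
\rd(a)=\sup_b\,\wdeg(a,b).
\]
If $\rd(a)<\infty$, then $\rd(a,b)=\wdeg(a,b)$ for all $b$.
\end{corollary}

\begin{proof} We always have $\rd(a,b)\leq\wdeg(a,b)$ by Theorem~\ref{T:sound}(i). This settles the case $\rd(a)=\infty$. The other case follows from Lemma~\ref{L:deg} and Theorem~\ref{T:conv}.
\end{proof}

\subsection{Example---finite sets}

Consider the sets $[n]$ with injections, and let $a=[k]$ with $2\leq k\leq n$. It is well known that $\rd(a,[n])=k!$, so $\wdeg(a,[n])=k!$. On the other hand, every functor $\delta$ with (P) at $a,[n]$ is injective on $\hom(a,[n])$. Thus \eqref{E:bound}, applied in this category, gives only the trivial bound $n!/(n-k)!$.

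Indeed, suppose that $\delta f_1=\delta f_2$ and $f_1(i)\neq f_2(i)$. Color injections by the order in which their values appear. For any $g\colon[n]\to[m]$, there is a permutation $u$ of $[n]$ such that $guf_1(i)$ is the least and $guf_2(i)$ is the largest value of $g$. Then $\delta(uf_1)=\delta(uf_2)$, while $guf_1$ and $guf_2$ have different colors.

\section{Characterizing condition (P) in all degrees}

\subsection{Inseparable morphisms}

The criterion below makes no assumption on $\rd(a)$.

\begin{definition}
Morphisms $f_1,f_2\in\hom(a,b)$ are {\bf inseparable}, in symbols $f_1\approx f_2$, if for every object $b'$ there is an object $c$ such that
\[
G\cdot f_1\cap G\cdot f_2\neq\emptyset
\]
for each $G\subseteq\hom(b,c)$ that meets all the sets $g\cdot\hom(b,b')$ with $g\in\hom(b',c)$.
\end{definition}

\begin{theorem}\label{T:pair}
For a functor $\delta$ and an object $a$, the following are equivalent:
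\begin{enumerate}
\item[(i)] $\delta$ fulfills {\rm (P)} at $a$;
\item[(ii)] $\delta f_1=\delta f_2$ implies $f_1\approx f_2$, for all $b$ and all $f_1,f_2\in\hom(a,b)$;
\item[(iii)] on each $\hom(a,b)$, the relation $E_\delta$ is generated by inseparable pairs.
\end{enumerate}
\end{theorem}

\begin{proof} Assume (i), and let $\delta f_1=\delta f_2$. Given $b'$, let $c$ be a $2$-witness for $(b',E_\delta)$. Let $G$ be as in the definition, and let $\chi$ be the indicator function of $G\cdot f_1$. Choose $g$ such that $\chi^g$ respects $E_\delta$, and then $u\in\hom(b,b')$ with $g\cdot u\in G$. We have $\chi(g\cdot u\cdot f_2)=\chi(g\cdot u\cdot f_1)=1$. Hence $g\cdot u\cdot f_2$ belongs to $G\cdot f_1\cap G\cdot f_2$, and (ii) follows.

Clearly (ii) implies (iii). Assume (iii), and fix $b$ and $r$. List all triples $(f_1,f_2,i)$ with $f_1,f_2\in\hom(a,b)$ inseparable and $i\in[r]$; say there are $n$ of them. Put $c_0=b$. Let $c_j$ be given by the inseparability of the pair in the $j$-th triple, applied with $b'=c_{j-1}$.

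For $\chi\colon\hom(a,c_n)\to[r]$, we choose $g_j\in\hom(c_{j-1},c_j)$ for $j=n,\dots,1$. Let $(f_1,f_2,i)$ be the $j$-th triple, let $\chi_j=\chi^{g_n\cdots g_{j+1}}$, and put
\[
G=\{u\in\hom(b,c_j)\mid\chi_j(u\cdot f_1)=i\neq\chi_j(u\cdot f_2)\}.
\]
The sets $G\cdot f_1$ and $G\cdot f_2$ are disjoint, so there is $g_j$ such that $g_j\cdot\hom(b,c_{j-1})$ misses $G$. For $g=g_n\cdots g_1$, it follows that $\chi^g(f_1)=i$ implies $\chi^g(f_2)=i$, for each triple on the list. Thus $\chi^g$ agrees on all inseparable pairs, and so it respects $E_\delta$.
\end{proof}

\subsection{The best functor with (P)}

Recall that $C$ has {\bf amalgamation} if any two morphisms with a common domain can be completed to a commutative square.

\begin{corollary}
The relation $\approx$ is a congruence, and its quotient functor $\rho$ is frank and fulfills {\rm (P)}. Every functor $\delta$ with {\rm (P)} at $a$ satisfies $E_\delta\subseteq E_\rho$, so
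\[
\rd(a,b)\leq\big|\rho\big(\hom(a,b)\big)\big|\leq\big|\delta\big(\hom(a,b)\big)\big|.
\]
If $C$ has amalgamation, then $\sup_b|\rho(\hom(a,b))|$ is equal to $\rd(a)$ or to $\infty$.
\end{corollary}

\begin{proof} The relation $\approx$ is reflexive (take $c=b'$), symmetric, and preserved by composing on the right. It is preserved by composing on the left with $u\colon b\to b_1$ as well. Indeed, if $G\subseteq\hom(b_1,c)$ meets every $g\cdot\hom(b_1,b')$, then $G\cdot u$ meets every $g\cdot\hom(b,b')$. So the transitive closure of $\approx$ is a congruence. Its quotient functor fulfills (P) by Theorem~\ref{T:pair}(iii), and then Theorem~\ref{T:pair}(ii) shows that the closure is $\approx$ itself. The same point gives $E_\delta\subseteq E_\rho$.

Assume amalgamation. We claim that $u\cdot f_1\approx u\cdot f_2$ implies $f_1\approx f_2$, for $u\colon b\to b_1$. Given $b'$, amalgamate finitely many times to get $v\colon b'\to b''$ such that $v\cdot w$ factors through $u$ for each $w\in\hom(b,b')$. Then $\rho(v\cdot w\cdot f_1)=\rho(v\cdot w\cdot f_2)$ for all such $w$. The first paragraph of the proof of Theorem~\ref{T:pair} now applies, with a $2$-witness for $(b'',E_\rho)$ and with $g\cdot v$ in place of $g$. This proves the claim.

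If the supremum is a finite number $k$, attained at $b$, then $\rho$ is a $k$-coloring of every $\hom(a,c)$. By the claim, it takes $k$ values on each $g\cdot\hom(a,b)$. So $\rd(a)\geq k$, and the reverse inequality was proved above.
\end{proof}

\section{Infinite Ramsey degree}

In this section, we show that the assumption $\rd(a)<\infty$ in Theorem~\ref{T:conv} cannot be dropped.

\subsection{A sparse construction}

Let $G$ be a family of functions into a set $Y$ that is partitioned into {\bf blocks}. The {\bf point graph} of $G$ is the bipartite graph joining each $g\in G$ to the points of its image. The {\bf block graph} joins $g$ to the blocks that its image meets.

\begin{lemma}\label{L:sparse}
Let $X$ be a finite non-empty set with a partition $I$ into blocks, and let $r,L\geq1$. There are a finite set $Y$ with a partition $J$, a function $p\colon J\to I$, and a family $G$ of injections $X\to Y$ such that
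\begin{enumerate}
\item[(i)] each $g\in G$ maps each $e\in I$ into a block from $p^{-1}(e)$;
\item[(ii)] for every $r$-coloring $\chi$ of $Y$, there is $g\in G$ with $\chi\circ g$ constant on each block;
\item[(iii)] the point graph and the block graph of $G$ have no cycles of length at most $L$.
\end{enumerate}
\end{lemma}

\begin{proof} Put $t=|X|$ and $\varepsilon=(2r)^{-t}$, and fix an integer $M$ with $\varepsilon M/8\geq|I|\ln r+1$. For each $e\in I$, let $p^{-1}(e)$ consist of $q$ blocks of size $v\geq2rt$. To sample an injection, choose, independently for each $e$, a uniformly random block from $p^{-1}(e)$ and a uniformly random injection of $e$ into it. Take $m=Mqv$ independent samples.

Fix $\chi\colon Y\to[r]$. Every block has at least $v/r$ points of one color, so a sample satisfies (ii) for $\chi$ with probability at least $\varepsilon$. By Chernoff's inequality, fewer than $\varepsilon m/2$ samples do so with probability at most $\exp(-\varepsilon m/8)$. There are $r^{|I|qv}$ colorings. Hence, with probability at least $1-\exp(-qv)>1/2$, every coloring has at least $\varepsilon m/2$ good samples.

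A sample meets two given distinct blocks with probability at most $q^{-2}$. So the expected number of cycles of length $2\ell$ in the block graph is at most
\[
(|I|q)^\ell m^\ell q^{-2\ell}=(|I|Mv)^\ell.
\]
A sample contains two given distinct points of one block with probability at most $2t^2/(qv^2)$. So the expected number of cycles of length $2\ell$ in the point graph with all points in one block is at most
\[
|I|q\,v^\ell m^\ell\big(2t^2/(qv^2)\big)^\ell=|I|q(2Mt^2)^\ell.
\]
Take $v$ large and then $q$ large, so that the sum of these expectations over $2\ell\leq L$ is less than $\varepsilon m/4$. By Markov's inequality, there is an outcome with fewer than $\varepsilon m/2$ such cycles and with at least $\varepsilon m/2$ good samples for every coloring. Delete one sample from each of these cycles. Then (ii) still holds.

Any other cycle of the point graph passes through some $g$ between points of two different blocks. The rest of the cycle gives a walk between these blocks that avoids $g$, and therefore a cycle in the block graph that is no longer than the original one. So (iii) holds.
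\end{proof}

\subsection{Example---a Fra\"iss\'e class}

A {\bf dyadic space} is a finite set with a function $d$ on pairs of distinct points that can be realized in $\{0,1\}^{\mathbb N}$, with $d(x,y)$ being the first coordinate at which $x$ and $y$ differ. An isometry between finite subsets of $\{0,1\}^{\mathbb N}$ extends to the whole space, and this space has no isolated points. So a dyadic structure extends to any finite superset, and two dyadic structures that agree on their intersection extend to their union.

Consider finite non-empty sets equipped with
\begin{enumerate}
\item[---] a partition into blocks,
\item[---] a dyadic structure on the set of blocks, and
\item[---] for each ordered pair of distinct blocks $e,e'$, a dyadic structure $d_{e'}$ on $e$.
\end{enumerate}
Morphisms are embeddings. This is a Fra\"iss\'e class in a countable relational language. To amalgamate, take the union over the common part, merge the blocks that share a point, and extend each dyadic structure separately. Let $a$ be a one-point structure. Let $\delta$ be the quotient functor identifying embeddings of a one-point structure whose values lie in the same block.

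\begin{proposition}\label{P:fra}
The functor $\delta$ is frank and fulfills {\rm (P)}. If $(b,E)$ is an accessible pattern over $a$, then all classes of $E$ with more than one element lie in a single block. In particular, $\delta$ fails {\rm (WP)} at $a$.
\end{proposition}

\begin{proof} Only (P) at $a,b$ needs checking, as $\delta$ is injective on morphisms with larger domains. Fix $b$, and let $n$ exceed all values of its dyadic structures. Apply Lemma~\ref{L:sparse} to $b$ with $L=4$. Realize the blocks of $b$ in $\{0,1\}^{\mathbb N}$, and place the blocks from $p^{-1}(e)$ at distinct sequences with the same first $n$ digits as $e$. Two distinct blocks $B,B'$ are both met by at most one $g\in G$. If there is such a $g$, transport the dyadic structure along it and extend the result to a structure $d_{B'}$ on $B$. Otherwise choose $d_{B'}$ arbitrarily. All members of $G$ are now embeddings, and (P) follows.

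We prove the second statement by induction on the rank. Let $(b,E)$ $4^n$-reduce to $(c,F)$, where all non-trivial classes of $F$ lie in a block $B$. Realize in $\{0,1\}^{\mathbb N}$ the set of blocks of $c$, and also each block other than $B$ with its structure $d_B$. Color a point of $c$ by the first $n$ digits of its block together with its own first $n$ digits, the latter being taken to be $0$ on $B$. This coloring $\chi$ respects $F$, so we get $g$ and $A$.

The function $\chi^g$ separates the blocks of $b$, so $A$ lies in one block. If $g$ maps no block into $B$, then all non-trivial classes of $E$ lie in $A$. If $g$ maps a block $e$ into $B$, then $\chi^g$ is injective off $e$. Since $\chi^g$ respects $E$, all non-trivial classes of $E$ then lie in $e$.
\end{proof}

If $b$ has $m$ blocks of size $t$, we get $\rd(a,b)\leq m$ and $\wdeg(a,b)\geq(m-1)t+1$. So the second part of Corollary~\ref{C:exact} also needs its assumption.

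\subsection{A functor that is not derivable}

Consider statements of the form ``$\delta$ fulfills (P) at $a,b$'', for functors between categories with finite sets of morphisms. The {\bf derivable} statements form the smallest collection that is closed under (S2), (S3), and (S4) and contains each statement for which $\delta$ fulfills (WP) at $a,b$. By Theorem~\ref{T:sound}, derivable statements are true, and they include all conclusions of (S1). By Theorem~\ref{T:conv}, every true statement with $\rd(a)<\infty$ is derivable.

\begin{theorem}\label{T:inc}
There are a frank functor $\delta$ fulfilling {\rm (P)} and objects $a,b_0$ such that the statement ``$\delta$ fulfills {\rm (P)} at $a,b_0$'' is not derivable.
\end{theorem}

The category that we construct does not have amalgamation. We do not decide whether Theorem~\ref{T:inc} can be witnessed by a Fra\"iss\'e class.

Let $X_0=[4]$, with the partition $I_0=\{\{1,2\},\{3,4\}\}$. Apply Lemma~\ref{L:sparse} to $X_n,I_n$ with $r=L=n+1$ to get $X_{n+1},I_{n+1}$, and $G_n$. The objects of our category are $a,b_0,b_1,\dots$, and the morphisms are as follows:
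\begin{enumerate}
\item[---] $\hom(a,b_n)=X_n$;
\item[---] for $k\leq l$, $\hom(b_k,b_l)$ consists of the sequences $(g_{l-1},\dots,g_k)$ with $g_n\in G_n$;
\item[---] there are no other morphisms, except for the identity of $a$.
\end{enumerate}
Sequences are composed by concatenation, and they act on $X_k$ as compositions of functions. Let $\delta$ be the quotient functor that identifies the points of each block of each $X_n$. It is frank. To check (P) at $a,b_n$ with $r$ colors, map $b_n$ into some $b_m$ with $m\geq\max(n,r)$ and use Lemma~\ref{L:sparse}(ii) for $G_m$. At all other pairs, (P) is trivial.

For $k\leq l$, the functions $p$ compose to a function $I_l\to I_k$. Its value at the block of $x\in X_l$ is the {\bf $k$-address} of $x$. Each $w\in\hom(b_k,b_l)$ maps the block $e$ to points with $k$-address $e$.

\begin{lemma}\label{L:girth}
The point graph and the block graph of $\hom(b_k,b_l)$ have no cycles of length at most $k$.
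\end{lemma}

\begin{proof} We use induction on $l\geq k$, the case $l=k$ being clear. Consider such a cycle for $l+1$, and write each morphism on it as $g\cdot w$ with $g\in G_l$. If $g$ is always the same, the cycle pulls back to a cycle for $l$. Otherwise some point or block $x$ on the cycle has two neighbors with distinct factors $g,g'$. The rest of the cycle gives a walk from $g$ to $g'$ that avoids $x$ in the corresponding graph of $G_l$. That graph then has a cycle of length at most $k\leq l$, which is impossible.
\end{proof}

To prove Theorem~\ref{T:inc}, we find a class of structures that survives making one set monochromatic, but not two. We then turn this into a property of patterns that all derivations preserve.

\subsection{Cacti}\label{Su:cac}

A {\bf system} is a finite set with some ordered pairs, called {\bf edges}, and some quadruples, called {\bf double edges}. The {\bf halves} of $(x,y,x',y')$ are $(x,y)$ and $(x',y')$. Subsets carry the induced structure. Two points are adjacent if they occur together in an edge or a double edge; distances and connectedness refer to this adjacency. A {\bf homomorphism} sends each edge to an edge, and each double edge either to a double edge or to a quadruple one of whose halves is an edge. Homomorphisms are closed under composition.

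Let $Z(n)$ be the set $X_n$ with no edges and with the double edges
\[
\big(w(1),w(2),w(3),w(4)\big),\qquad w\in\hom(b_0,b_n).
\]
Each half lies in one block, and the two halves have different $k$-addresses for all $k\leq n$. For $e\in I_n$, we obtain $Z(n,e)$ by deleting the points of $e$ and replacing each double edge with a half in $e$ by its other half, which becomes an edge. Systems isomorphic to $Z(n)$ or $Z(n,e)$ are {\bf pieces} of {\bf level} $n$.

A {\bf cactus} is the union of a finite non-empty family of pieces such that the incidence graph between the pieces and their points is a forest. Gluing two cacti at one point gives a cactus. In a cactus, each edge and each half of a double edge consists of two distinct points. Therefore
\begin{equation}\label{E:bad}
\hbox{no homomorphism into a cactus collapses both halves of a double edge.}
\end{equation}

\begin{lemma}\label{L:local}
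For every $R\geq1$, there are $k$ and a cactus $U$ such that
\begin{enumerate}
\item[(i)] every ball of radius $R$ in a cactus has a homomorphism to $U$;
\item[(ii)] in every piece, the set of points within distance $R$ of a point of an edge has a homomorphism to $U$;
\item[(iii)] if $l>k$, $e\in I_k$, and $S\subseteq Z(l)$ is connected with $|S|\leq R$, then $S$ has a homomorphism to a cactus that is constant on the points with $k$-address $e$.
\end{enumerate}
\end{lemma}

\begin{proof} Put $k=4R+8$ and $D=(2R+1)|X_k|$. Call a system {\bf flat} if it is a subsystem, not necessarily induced, of a cactus whose pieces have level at most $k$.

We build $U$ from a single point in $D+1$ rounds. Consider the finitely many pairs $(Z,x)$, where $Z$ is a piece of level at most $k$, up to isomorphism, and $x\in Z$. In each round, at every point created in the preceding round, attach a copy of $Z$ along $x$ for each such pair. A flat system whose components have diameter at most $D$ has a homomorphism to $U$. Indeed, root the ambient cactus at a point of a component, and map the relevant pieces to $U$ one after another, moving away from the root. So for (i) and (ii) it suffices to check flatness and bound the diameters. For pieces of level at most $k$ both are clear.

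Let $Z$ be $Z(l)$ or $Z(l,e)$ with $l>k$. For $w\in\hom(b_k,b_l)$, let $Z_w$ consist of the points of $Z$ in $w(X_k)$, with the edges and double edges that come from morphisms $w\cdot u$, where $u\in\hom(b_0,b_k)$. This is a piece of level $k$, and each edge or double edge of $Z$ belongs to some $Z_w$. Let $\Gamma$ be the point graph of $\hom(b_k,b_l)$ restricted to the points of $Z$. By Lemma~\ref{L:girth}, balls of radius $2R+3$ in $\Gamma$ are trees. The morphisms $w$ meeting the ball of radius $R$ around $z\in Z$, together with their points, lie within $\Gamma$-distance $2R+2$ of $z$. So their pieces $Z_w$ form a cactus, and the ball is flat. (A ball met by no $w$ is a single point.)

Now take a ball of radius $R$ around a point $z$ of a cactus. It meets each piece inside the ball of radius $R$ around the point of that piece nearest to $z$. These balls are flat and they are glued along a forest, so their union is flat. This proves (i).

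For (ii), let $Z=Z(l,e)$. Each edge belongs to some $Z_w$ with $w$ meeting $e$. For such $w$, let $W_w$ be the set of points within distance $R$ of a point of an edge of $Z_w$. The morphisms meeting $W_w$, together with their points, lie within $\Gamma$-distance $2R+3$ of $w$. So $W_w$ is flat. It is a union of at most $|X_k|$ balls of radius $R$, so its components have diameter at most $D$. Suppose that $w\neq w'$ and that $W_w$ and $W_{w'}$ intersect or contain adjacent points. Then $\Gamma$ has a path of length at most $4R+4$ from $w$ to $w'$. In the block graph, this path becomes a walk that avoids $e$, while $e$ is adjacent to both $w$ and $w'$. We get a cycle of length at most $4R+6$, contrary to Lemma~\ref{L:girth}. This proves (ii).

In (iii), we can assume that $|S|>1$. The set $S$ lies in a ball of radius $R$, so it is a subsystem of a cactus made of copies $Z_w$ of $Z(k)$. Replace each of them by the corresponding copy of $Z(k,e)$. This deletes exactly the points with $k$-address $e$ and leaves a cactus. Send the deleted points of $S$ to one arbitrary point, and fix the other points. A double edge of $S$ either is preserved or has exactly one half deleted, and in the latter case its other half is now an edge. So this map is a homomorphism.
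\end{proof}

The next lemma is the heart of the proof. The number of colors in it does not depend on the cactus.

\begin{lemma}\label{L:close}
For every $N\geq1$, there is $r$ such that each cactus $T$ has an $r$-coloring with the following property: if $A\subseteq S\subseteq T$, $|S|\leq N$, and $A$ is monochromatic, then $S$ has a homomorphism to a cactus that is constant on $A$.
\end{lemma}

\begin{proof} We can assume that $A\neq\emptyset$. We can also assume that $S$ is connected, since the cacti obtained for its components can be glued at the images of $A$. Let $k$ and $U$ be given by Lemma~\ref{L:local} for $R=2N$.

First suppose that $T$ is a single piece. If its level is at most $k$, color it injectively. Otherwise, let $\tau$ be the homomorphism from Lemma~\ref{L:local}(ii). Color $x$ by $\tau(x)$ if $x$ is within distance $N$ of a point of an edge, and by its $k$-address if it is not. The two palettes are disjoint. If $A$ has a color of the first kind, then $S$ lies in the domain of $\tau$, and $\tau$ is as required. Otherwise $S$ contains no edge. It is then an induced subsystem of some $Z(l)$, and Lemma~\ref{L:local}(iii) applies. Thus every piece $Z$ has a suitable coloring $\kappa_Z$, with a palette depending only on $N$.

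Now let $T$ be arbitrary. Choose a root piece in each tree of its incidence forest. For a point $x$, let $Z_x$ be the first piece on the path from $x$ to the root. The next point on this path, if there is one, is the {\bf parent} of $x$. This defines the ancestors and the depth of $x$; we count $x$ as its own $0$-th ancestor. For each point $z$, fix a homomorphism $\tau_z$ from the ball of radius $R$ around $z$ to $U$. The color of $x$ consists of
\begin{enumerate}
\item[---] its depth modulo $N$, and
\item[---] for each $i<N$, the triple $\big(\kappa_{Z_z}(z),\tau_z(z),\tau_z(x)\big)$, where $z$ is the $i$-th ancestor of $x$.
\end{enumerate}
A dummy symbol replaces undefined entries. The number of colors is bounded in terms of $N$.

Let $m$ be the least depth of a point of $S$, and let $S_0$ be the set of points of $S$ of depth $m$. For $x\in S$, let $\bar x$ be its ancestor of depth $m$. If $x,y\in S$ are adjacent, then either $\bar x=\bar y$, or $x,y\in S_0$ and $Z_x=Z_y$. Since $S$ is connected, it follows that $\bar x\in S_0$ for all $x\in S$, and that $Z_z$ is the same piece $Z$ for all $z\in S_0$. For $z\in S_0$, put
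\[
S_z=\{x\in S\mid\bar x=z\}.
\]
The set $S_z$ lies in the domain of $\tau_z$, and each edge or double edge of $S$ lies in $S_0$ or in one of the sets $S_z$.

Depths in $S$ range between $m$ and $m+N-1$, so all points of $A$ have the same depth. Put $B=\{\bar x\mid x\in A\}$. By the definition of the colors, $\kappa_Z(z)$ and $\tau_z(z)$ do not depend on $z\in B$, and $\tau_{\bar x}(x)$ does not depend on $x\in A$. So there is a homomorphism $\theta$ from $S_0$ to a cactus that is constant on $B$. For each $z\in S_0$, attach a copy of $U$ to this cactus by identifying $\tau_z(z)$ with $\theta(z)$, using one common copy for all $z\in B$. Extend $\theta$ to each $S_z$ by $\tau_z$. The result is a homomorphism from $S$ to a cactus that is constant on $A$.
\end{proof}

\subsection{Robust patterns}

We return to patterns in an arbitrary category. Write
\[
(b,E)\leq_N(c,F)
\]
if the following holds. Let $T$ be a cactus, let $h\colon\hom(a,c)\to T$ be a function that respects $F$, and, for each $g\in\hom(b,c)$, let $S_g\subseteq T$ have at most $N$ points. Then there are $g\in\hom(b,c)$ and a homomorphism $\theta$ from $S_g\cup h(g\cdot\hom(a,b))$ to a cactus such that $\theta\circ h^g$ respects $E$.

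A pattern $(b,E)$ is {\bf robust} if, for every $N$, there is $c$ with $(b,E)\leq_N(c,=)$. Discrete patterns are robust.

\begin{lemma}\label{L:trans}
Suppose that, for every $N$, there is a robust pattern $(c,F)$ with $(b,E)\leq_N(c,F)$. Then $(b,E)$ is robust.
\end{lemma}

\begin{proof} Given $N$, take such $(c,F)$. Choose $d$ with $(c,F)\leq_{N'}(d,=)$, where $N'=N|\hom(b,c)|$. Let $h$ and the sets $S_u$, for $u\in\hom(b,d)$, be given. For $v\in\hom(c,d)$, put $S'_v=\bigcup_{g\in\hom(b,c)}S_{v\cdot g}$. We get $v$ and a homomorphism $\theta$ such that $\theta\circ h^v$ respects $F$. Apply $(b,E)\leq_N(c,F)$ to this function and to the sets $\theta(S_{v\cdot g})$, obtaining $g$ and $\theta'$. Then $v\cdot g$ and $\theta'\circ\theta$ show that $(b,E)\leq_N(d,=)$.
\end{proof}

\begin{proposition}\label{P:rob}
If the statement ``$\delta$ fulfills {\rm (P)} at $a,b$'' is derivable, then $(b,E_\delta)$ is robust.
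\end{proposition}

\begin{proof} We check each of the four ways of deriving a statement.

\smallskip

{\bf 1.} {\em Accessible patterns.} We use induction on the rank of $(b,E)$. Given $N$, take $r$ from Lemma~\ref{L:close} for $N+|\hom(a,b)|$. Let $(b,E)$ $r$-reduce to $(c,F)$ of smaller rank. By Lemma~\ref{L:trans}, it suffices to show that $(b,E)\leq_N(c,F)$. Let $T$, $h$, and the sets $S_g$ be given, and let $\kappa$ be the coloring of $T$ from Lemma~\ref{L:close}. The coloring $\kappa\circ h$ respects $F$, so Definition~\ref{D:red} gives $g$ and $A$. The set $h(g\cdot A)$ is $\kappa$-monochromatic. Hence some homomorphism $\theta$ from $S_g\cup h(g\cdot\hom(a,b))$ to a cactus is constant on it. Then $\theta\circ h^g$ respects $E$.

\smallskip

{\bf 2.} {\em Composition.} Let $\gamma$ be frank, with all patterns $(c,E_\gamma)$ robust, and let $(\gamma b,E_\delta)$ be robust over $\gamma a$. Given $N$, choose $d$ with $(\gamma b,E_\delta)\leq_N(d,=)$. Choose $c$ with $\gamma c=d$ and $\gamma(\hom(b,c))=\hom(\gamma b,d)$. A function $h\colon\hom(a,c)\to T$ that respects $E_\gamma$ can be written as $h'\circ\gamma$. For each $g'\in\hom(\gamma b,d)$, fix $g$ with $\gamma g=g'$, and put $S_{g'}=S_g$. Applying the choice of $d$ to $h'$ and these sets gives $(b,E_{\delta\circ\gamma})\leq_N(c,E_\gamma)$. Now use Lemma~\ref{L:trans}.

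\smallskip

{\bf 3.} {\em Modeling.} Let $\delta$ at $a,b$ be modeled by $\gamma$ at $d_1,d_2$, and let $(d_2,E_\gamma)\leq_N(d_3,=)$ over $d_1$. Take $c,\phi,\psi,\zeta$ for $d_3$. Given $h\colon\hom(a,c)\to T$ and the sets $S_u$, apply the assumption to $h\circ\zeta$ and the sets $S_{\psi(g)}$. We get $g$ and $\theta$. The point
\[
\theta\big(h(\psi(g)\cdot f)\big)=\theta\big(h(\zeta(g\cdot\phi(f,g)))\big)
\]
depends only on $\gamma\phi(f,g)$, and hence only on $\delta f$. So $(b,E_\delta)\leq_N(c,=)$.

\smallskip

{\bf 4.} {\em Products.} The definition of robustness and Lemma~\ref{L:trans} remain valid if $\hom(a,-)$ is replaced by any functor $H$ into finite sets. A congruence on $H$ is a family of equivalence relations on the sets $H(b)$ that is preserved by morphisms. Call it robust if all its patterns are robust. The join of two robust congruences $E,F$ is robust. Indeed, $(b,E)\leq_N(c,=)$ implies $(b,E\vee F)\leq_N(c,F)$, and Lemma~\ref{L:trans} applies.

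Suppose that $E_{\delta_i}$ is a robust congruence on $\hom(a_i,-)$ for each $i\in K$. On morphisms with domain $(a_i)_{i\in K}$, the kernel of $\otimes_I\delta_i$ is the join of the congruences $E_i$, $i\in K$. Here $E_i$ is $E_{\delta_i}$ in coordinate $i$ and equality in the other coordinates. So it suffices to show that $((b_j)_{j\in K},E_i)$ is robust, since objects with another index set carry discrete patterns.

We use only morphisms that are identities off coordinate $i$. Thus we work in $C_i$, with
\[
H(c)=\hom(a_i,c)\times Y,\qquad Y=\prod_{j\in K\setminus\{i\}}\hom(a_j,b_j).
\]
On $H$, the congruence $E_i$ is the join of congruences $E_{i,y}$, for $y\in Y$, where $E_{i,y}$ is $E_{\delta_i}$ on $\hom(a_i,c)\times\{y\}$ and equality elsewhere. Each pattern $(b,E_{i,y})$ is robust. To see this, apply the robustness of $(b,E_{\delta_i})$ to the function $h(\cdot,y)$, after adding to each $S_g$ the at most $|H(b)|$ points of $h(g\cdot H(b))$. Hence $E_i$ is robust.
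\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inc}]
Consider the functor $\delta$ constructed after the statement of the theorem. By Proposition~\ref{P:rob}, it suffices to show that $(b_0,E_\delta)$ is not robust. Suppose that $(b_0,E_\delta)\leq_1(c,=)$. Then $\hom(b_0,c)\neq\emptyset$, so $c=b_n$ for some $n$. Take $T=Z(n)$, let $h$ be the identity, and let all $S_g$ be empty. We get $g\in\hom(b_0,b_n)$ and a homomorphism from $g(X_0)$ to a cactus that collapses both halves of the double edge $(g(1),g(2),g(3),g(4))$. This contradicts \eqref{E:bad}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EH} P. Erd\H{o}s, A. Hajnal, {\em On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.

\bibitem{Had} M. Hadek, {\em K\H{o}nig = Ramsey, a compactness lemma for Ramsey categories}, arXiv:2508.11465.

\bibitem{Jun} S. Junge, {\em Self-dual Ramsey degrees for trees}, arXiv:2507.21819.

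\bibitem{Mas} D. Ma\v{s}ulovi\'c, {\em The Kechris--Pestov--Todor\v{c}evi\'c correspondence from the point of view of category theory}, arXiv:2007.14263.

\bibitem{MZ} D. Ma\v{s}ulovi\'c, A. Zucker, {\em From Ramsey degrees to Ramsey expansions via weak amalgamation}, arXiv:2208.07351.

\bibitem{NO} J. Ne\v{s}et\v{r}il, P. Ossona de Mendez, {\em Grad and classes with bounded expansion III. Restricted graph homomorphism dualities}, European J. Combin. 29 (2008), 1012--1024.

\bibitem{NVT} L. Nguyen Van Th\'e, {\em Finite Ramsey degrees and Fra\"iss\'e expansions with the Ramsey property}, Combinatorica 39 (2019), 705--714.

\bibitem{She} S. Shelah, {\em Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. 1 (1988), 683--697.

\bibitem{Sol13} S. Solecki, {\em Abstract approach to finite Ramsey theory and a self-dual Ramsey theorem}, Adv. Math. 248 (2013), 1156--1198.

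\bibitem{Sol} S. Solecki, {\em Finite Ramsey theory through category theory}, Enseign. Math. (2) 71 (2025), 107--137; arXiv:2205.10446.

\bibitem{Zuc} A. Zucker, {\em Topological dynamics of automorphism groups, ultrafilter combinatorics, and the Generic Point Problem}, Trans. Amer. Math. Soc. 368 (2016), 6715--6740.

\end{thebibliography}

\end{document}
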